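\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}

\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}

\def\Dbf{{\mathbf D}}
\def\Pbf{{\mathbf P}}
\def\Tbf{{\mathbf T}}

\def\Acal{{\mathcal A}}
\def\Bcal{{\mathcal B}}
\def\Ccal{{\mathcal C}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Vcal{{\mathcal V}}
\def\Wcal{{\mathcal W}}
\def\Xcal{{\mathcal X}}

\def\ch{\mathrm{char}}
\def\GL{\mathrm{GL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Weak Convergence and the Distribution of Orbits]{Weak Convergence and the Distribution of Orbits on Berkovich Spaces}
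\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every orbit of an endomorphism of Berkovich projective space with good reduction is equidistributed, over any complete non-archimedean field.  The same holds on projective varieties and for analytic self-maps of affinoid spaces.  In residue characteristic zero the limit is the uniform measure on a periodic cycle.  In residue characteristic $p$ the only other possibility is Haar measure on a copy of $\ZZ/m\ZZ\times\ZZ_p$.  This classifies the ergodic measures of such maps, and it extends Petsche's non-archimedean Weyl theorem; for the powers of an arbitrary point of the unit torus we compute the limit explicitly.  We also sharpen Petsche's criterion for weak convergence, showing that any infinite set of degrees supplies enough test functions, and that in dimension at least two no finite set does.
\end{abstract}

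\maketitle

\section{Introduction}

\subsection{}  Let $K$ be a complete non-archimedean field with residue field $\tilde{K}$, and let $\Pbf^N_K$ be the Berkovich projective space over $K$.  Petsche \cite{Petsche} showed that weak convergence of unit Borel measures on $\Pbf^N_K$ can be tested on the normalized absolute values $\lambda_f$ of the homogeneous polynomials $f$.  From this criterion he deduced an analogue of Weyl's equidistribution theorem \cite{Weyl}: if $\ch(\tilde{K})=0$ and $a$ lies in the unit torus $\TT^N_K$, then the multisets $\{a,a^2,\dots,a^\ell\}$ are equidistributed with respect to the Dirac measure $\delta_\gamma$ at the Gauss point precisely when the reduction $\tilde{a}$ is non-degenerate, that is, has multiplicatively independent coordinates.  We will strengthen both results.

Petsche left open the case of positive residue characteristic.  That case now follows from the weak dynamical Mordell-Lang theorem, various forms of which are due to Favre \cite{Favre}, Gignac \cite{Gignac}, Petsche \cite{PetscheOrbits}, Bell-Ghioca-Tucker \cite{BGT}, and Xie \cite{XieRemarks}.  Together with $\S$~4 of \cite{Petsche}, it gives $\delta_\gamma$-equidistribution for any orbit of a map of good reduction on $\Pbf^N_K$, provided that the reduced orbit is Zariski-dense.  This argument sees only the residue field, and for other orbits it neither identifies a limit nor shows that one exists.  Our main result treats every orbit.

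\begin{thm}\label{MainThm}
Let $(\Xcal,T)$ be either
\begin{itemize}
\item[(A)] a $K$-affinoid space with an analytic self-map, or
\item[(B)] the Berkovich space of a projective $K$-scheme, with an endomorphism having potentially good reduction.
\end{itemize}
For each $x\in\Xcal$ there exist a compact group $\Gamma$ and a continuous injection $\iota:\Gamma\to\Xcal$ with the following properties.
\begin{itemize}
\item[(i)] If $\ch(\tilde{K})=0$, then $\Gamma=\ZZ/m\ZZ$ for some $m\geq1$.  If $\ch(\tilde{K})=p>0$, then either $\Gamma=\ZZ/m\ZZ$, or $\Gamma=\ZZ/m\ZZ\times\ZZ_p$ with $p\nmid m$.
\item[(ii)] $T(\iota(s))=\iota(s+1)$ for all $s\in\Gamma$.
\item[(iii)] For each continuous $\varphi:\Xcal\to\RR$ and each $\epsilon>0$, the set
\begin{equation}\label{BadSet}
\{n\geq0\mid |\varphi(T^nx)-\varphi(\iota(n))|>\epsilon\}
\end{equation}
has Banach density zero.
\end{itemize}
In particular, if $\mu_x$ denotes the image under $\iota$ of the unit Haar measure on $\Gamma$, then for each continuous $\varphi$ we have, uniformly in $k\geq0$,
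\begin{equation}\label{Equi}
\lim_{\ell\to+\infty}\frac{1}{\ell}\sum_{n=k+1}^{k+\ell}\varphi(T^nx)=\int\varphi\,d\mu_x.
\end{equation}
\end{thm}

\begin{cor}\label{ErgodicCor}
In cases {\rm(A)} and {\rm(B)}, the ergodic $T$-invariant unit Radon measures on $\Xcal$ are exactly the measures $\mu_x$, and the minimal sets of $T$ are exactly their supports.  If $\ch(\tilde{K})=0$, then every ergodic measure is carried by a periodic cycle.
\end{cor}

The closest earlier work that we know of is that of Favre-Truong-Xie \cite{FTX}, who proved that self-maps of affinoid spaces, and surjective endomorphisms with good reduction, have topological entropy zero.  By the variational principle, Corollary~\ref{ErgodicCor} implies this.  We borrow their idea of reducing modulo the elements of small absolute value and then passing to a finitely generated ring.  Combined with the argument of \cite{BGT}, it produces a periodic ideal at each level of precision.  The main new point is a bound on the periods of these ideals which, apart from powers of $p$, does not depend on the level.

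Every group in (i) occurs, and the reduction hypothesis in (B) cannot be omitted.  The sets $(\ref{BadSet})$ can be infinite in positive residue characteristic.  We do not prove that they are finite in residue characteristic zero; instead we show that this assertion is equivalent to the dynamical Mordell-Lang conjecture for affine spaces, which is open.

\medskip

As for the criterion itself, we show that it is enough to test the polynomials whose degrees lie in any given infinite set, and that this is best possible when $N\geq2$.  When $K$ is algebraically closed we determine exactly what the polynomials of a single degree detect.

\medskip

The remaining sections are arranged as follows:
\begin{itemize}
\item In $\S$~\ref{CriterionSect} we prove the sharpened criterion.
\item In $\S$~\ref{IdealSect} we construct periodic ideals and bound their periods.
\item In $\S$~\ref{OrbitSect} we prove Theorem~\ref{MainThm} and Corollary~\ref{ErgodicCor}.
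\item In $\S$~\ref{TorusSect} we compute the limit for every point of $\TT^N_K$, and we discuss the exceptional sets $(\ref{BadSet})$.
\end{itemize}

\subsection{}  The absolute value on $K$ is assumed nontrivial.  We write $K^\circ$ for the valuation ring, $K^{\circ\circ}$ for its maximal ideal, and a tilde for reduction.  From now on $p$ is the characteristic exponent of $\tilde{K}$, so that $p=1$ when $\ch(\tilde{K})=0$.  The seminorm attached to a Berkovich point $\zeta$ is denoted by $[\cdot]_\zeta$, and $\Ccal(\Xcal)$ is the Banach algebra of continuous real functions on a compact Hausdorff space $\Xcal$.

A form is a homogeneous polynomial $f\in K[X_0,\dots,X_N]$, and it is normalized if its largest coefficient has absolute value $1$.  If $z\in\Pbf^N_K$ is represented by a seminorm $[\cdot]_\zeta$ on $K[X_0,\dots,X_N]$, then
\begin{equation*}
\lambda_f(z)=\frac{[f]_\zeta}{\max\{[X_0]_\zeta,\dots,[X_N]_\zeta\}^{\deg(f)}}.
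\end{equation*}
We have $\lambda_{fg}=\lambda_f\lambda_g$.  For normalized $f$ we have $\lambda_f(\gamma)=1$ and $0\leq\lambda_f\leq1$, and $\lambda_f(z)<1$ if and only if $\tilde{f}$ vanishes at the reduction of $z$.

An endomorphism of a projective $K$-scheme has potentially good reduction if, after base change to some complete extension $L$ of $K$, it is the generic fiber of an $L^\circ$-endomorphism of a closed subscheme of some $\PP^N_{L^\circ}$.  Examples are the maps of $\PP^N$ given by forms over $K^\circ$ whose reductions have no common zero over the algebraic closure of $\tilde{K}$.  These include multiplication by a point of $\TT^N_K$.

Let $\NN=\{0,1,2,\dots\}$.  A progression is a set $a+q\NN$ with $a\in\NN$ and $q\geq1$.  We call $S\subseteq\NN$ null if it has Banach density zero, meaning that $\ell^{-1}\sup_k|S\cap[k,k+\ell)|\to0$.  A finite union of null sets is null, and a progression is not null.

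\section{A Sharper Criterion for Weak Convergence}\label{CriterionSect}

\subsection{}  For a set $D$ of positive integers, let $\Acal_D$ be the closed linear span in $\Ccal(\Pbf^N_K)$ of the functions $\lambda_f$, for normalized forms $f$ with $\deg(f)\in D$.  The proof of Petsche's criterion (\cite{Petsche} $\S$~3.1) shows that the $\lambda_f$ of all degrees span a dense subspace of $\Ccal(\Pbf^N_K)$.

\begin{thm}\label{Criterion}
Let $D$ be a set of positive integers.
\begin{itemize}
\item[(a)] If $D$ is infinite, then $\Acal_D=\Ccal(\Pbf^N_K)$.  Consequently a net $\langle\mu_\alpha\rangle$ of unit Borel measures converges weakly if and only if $\int\lambda_f\,d\mu_\alpha$ converges for each normalized form $f$ with $\deg(f)\in D$, and $\mu_\alpha\to\mu$ if and only if these limits equal $\int\lambda_f\,d\mu$.
\item[(b)] If $D$ is finite and $N\geq2$, there is a point $z\neq\gamma$ at which every function in $\Acal_D$ has the same value as at $\gamma$.
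\item[(c)] If $K$ is algebraically closed and $d\geq1$, then $\Acal_{\{d\}}$ is the closed algebra generated by the $\lambda_f$ with $\deg(f)\leq d$.  In particular, for such $K$ the linear forms suffice when $N=1$.
\end{itemize}
\end{thm}

\begin{proof}
(a)  Given finitely many closed points of $\PP^N_{\tilde{K}}$, Serre's vanishing theorem provides forms of every large degree which vanish at none of them.  We may therefore choose normalized forms $g_1,g_2,\dots$ of distinct prime degrees such that $\tilde{g}_i$ does not vanish identically on any irreducible component of any intersection of the earlier hypersurfaces $\tilde{g}_j=0$.  Any $N+1$ of these hypersurfaces have empty intersection.  Hence at each $z\in\Pbf^N_K$ we have $\lambda_{g_i}(z)=1$ for all but at most $N$ indices $i$.

Fix a normalized form $f$ and an integer $Q\geq1$.  If $d\in D$ is large enough, then for each $i\leq Q$ there is a product $h_i$ of powers of $g_{2i-1}$ and $g_{2i}$ which has degree $d-\deg(f)$.  At each point, all but at most $N$ of the functions $\lambda_{h_i}$ equal $1$, and so
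\begin{equation*}
0\leq\lambda_f-\frac{1}{Q}\sum_{i=1}^Q\lambda_{fh_i}\leq\frac{N}{Q}.
\end{equation*}
Thus $\lambda_f\in\Acal_D$, and $\Acal_D=\Ccal(\Pbf^N_K)$.  If the integrals converge on a dense subspace, then they converge on all of $\Ccal(\Pbf^N_K)$, and by the Riesz representation theorem the limit is integration against a unit measure.

(b)  Let $e>\max D$, and let $z$ be the point at which $\lambda_f(z)$ is the Gauss norm of $f(1,Y_1,Y_1^e,Y_3,\dots,Y_N)$.  This substitution sends distinct monomials of a given degree less than $e$ to distinct monomials.  So $\lambda_f(z)=1$ for normalized $f$ with $\deg(f)\in D$, whereas $\lambda_f(z)=0$ for $f=X_0^{e-1}X_2-X_1^e$.

(c)  Let $f_1,\dots,f_k$ be forms of degree $d$.  Choose $c_1,\dots,c_Q\in K^\circ$ with distinct reductions, and set $F_j=\sum_ic_j^{i-1}f_i$.  Then $\lambda_{F_j}\leq\max_i\lambda_{f_i}$.  Any $k$ of the $F_j$ generate the same $K^\circ$-module as the $f_i$, by Vandermonde's determinant, so at each point equality holds for all but at most $k-1$ indices $j$.  Averaging over $j$ and letting $Q\to+\infty$ gives $\max_i\lambda_{f_i}\in\Acal_{\{d\}}$.

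If $\deg(f)\leq d$, then $\lambda_f$ is the maximum of the functions attached to the forms $X_j^{d-\deg(f)}f$; this applies also to $f=1$.  Since $|K^\times|$ is dense in $\RR_{>0}$, it follows that $\Acal_{\{d\}}$ contains
\begin{equation*}
\max\{t,\lambda_{f_1}/t_1,\dots,\lambda_{f_k}/t_k\}
\end{equation*}
for all forms $f_i$ of degree at most $d$ and all $t,t_1,\dots,t_k>0$.  Let $\nu$ be a signed Radon measure annihilating $\Acal_{\{d\}}$.  Integrating this function and taking the right derivative at $t=1$, we find that $\nu\{\lambda_{f_1}\leq t_1,\dots,\lambda_{f_k}\leq t_k\}=0$.  So the image of $\nu$ under $(\lambda_{f_1},\dots,\lambda_{f_k})$ is zero, and $\nu$ annihilates every polynomial in the $\lambda_{f_i}$.  The Hahn-Banach theorem gives the first assertion.  The second follows because binary forms split into linear factors.
\end{proof}

\noindent
{\em Remark.}  The recovery of a joint distribution from integrals of weighted maxima, used in (c), is familiar in probability theory; see Falk-Stupfler \cite{FalkStupfler}.

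\section{Periodic Ideals}\label{IdealSect}

\subsection{}  Let $\sigma$ be an endomorphism of a commutative Noetherian ring $A$.  We write $\sigma^{-n}I$ for the preimage of an ideal $I$ under $\sigma^n$.  We say that $I$ is periodic, and that $q\geq1$ is a period of $I$, if $\sigma^{-q}I=I$.  The next lemma and its proof are those of Bell-Ghioca-Tucker \cite{BGT}, with ideals in place of closed sets.

\begin{lem}\label{BGTLem}
For each ideal $I$ and each $h\in A$, the set $\{n\mid\sigma^nh\in I\}$ either is null or contains a progression.
\end{lem}
\begin{proof}
For an ideal $\fa$ put $S(\fa)=\{n\mid\sigma^n\fa\subseteq I\}$.  If the lemma fails, choose $\fa$ maximal such that $S=S(\fa)$ is not null and contains no progression.  If $S\cap(S-k)$ were null for every $k\geq1$, then for each $Q$ we could remove a null set from $S$ and leave a set with gaps at least $Q$, which would make $S$ null.  So for some $k\geq 1$ the set $S\cap(S-k)=S(\fa+\sigma^k(\fa)A)$ is not null.  By maximality $\sigma^k\fa\subseteq\fa$.  But then $S+k\subseteq S$, and $S$ contains a progression.
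\end{proof}

\begin{prop}\label{StarProp}
For each ideal $I$ there is a unique periodic ideal $I^*$ such that, for every $h\in A$, the sets $\{n\mid\sigma^nh\in I\}$ and $\{n\mid\sigma^nh\in I^*\}$ differ by a null set.  If $\fp$ is prime and $I$ is $\fp$-primary, then $\fp^*$ is prime and $I^*$ is $\fp^*$-primary.
\end{prop}
\begin{proof}
Uniqueness holds because two periodic subsets of $\NN$ which differ by a null set are equal.  For a progression $P$, let $J_P=\bigcap_{n\in P}\sigma^{-n}I$.  Choose $P=a+q\NN$ with $J=J_P$ maximal.  Then $J_{P'}=J$ for each progression $P'\subseteq P$, and in particular $\sigma^{-q}J=J_{P+q}=J$.

If $h\in J$, then $\sigma^nh\in I$ for all $n\in P$.  If $h\notin J$, then $\{n\in P\mid\sigma^nh\in I\}$ contains no progression, so it is null by Lemma~\ref{BGTLem} applied to $\sigma^q$ and $\sigma^{-a}I$.  Applying this to $\sigma^rh$ for $0\leq r<q$, we see that $I^*=\sigma^{-b}J$ has the required property, where $b\geq0$ and $a+b\equiv0\pmod q$.

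Given finitely many elements of $A$, there is a multiple $n$ of a common period of $I^*$ and $\fp^*$ such that each of these elements $h$ satisfies
\begin{equation*}
h\in I^*\iff\sigma^nh\in I\hskip1cm\text{and}\hskip1cm h\in\fp^*\iff\sigma^nh\in\fp.
\end{equation*}
Hence the following properties pass from $(I,\fp)$ to $(I^*,\fp^*)$: the ideal $\fp$ is prime; $\fp^s\subseteq I\subseteq\fp$ for a given $s$; and $uh\in I$ with $u\notin\fp$ implies $h\in I$.
\end{proof}

\subsection{}  We now bound the periods of all primary ideals with a given radical.  Let $R_0$ be a finitely generated $\ZZ$-algebra, let $Y=(Y_1,\dots,Y_N)$, and let $\sigma$ be an $R_0$-algebra endomorphism of $A_0=R_0[Y]$.  By a lift we mean a Noetherian ring $B$ with a surjection $B\to R_0$, together with a $B$-algebra endomorphism of $A=B[Y]$ which induces $\sigma$ on $A_0$.  We denote this endomorphism by $\sigma$ as well.

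\begin{prop}\label{PeriodProp}
Let $\fq_0$ be a periodic prime ideal of $A_0$ such that $A_0/\fq_0$ has characteristic exponent $p$.  There is an integer $M\geq1$ with the following property.  For every lift, if $\fq$ is the preimage of $\fq_0$ in $A$, then every periodic $\fq$-primary ideal $J$ has a period of the form $Mp^e$ with $e\geq0$.
\end{prop}

\begin{proof}
Replacing $\sigma$ by an iterate, we may assume that $\sigma^{-1}\fq_0=\fq_0$.  Then $\sigma$ acts on the finitely generated field $\kappa=\mathrm{Frac}(A_0/\fq_0)$.

\smallskip\noindent
{\em Step 1: making $\sigma$ invertible.}  Fix a lift.  Let $O$ be the direct limit of the system $A_\fq\to A_\fq\to\cdots$ in which each arrow is the local homomorphism $\sigma$, and let $j:A_\fq\to O$ be the map from the first term.  Then $O$ is a local ring, $\sigma$ acts on it as an automorphism, and each element of $O$ is carried into $j(A_\fq)$ by all large powers of $\sigma$.  The residue field of $O$ is $\kappa'=\bigcup_n\sigma^{-n}\kappa$, which does not depend on the lift.

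Let $\fm$ be the maximal ideal of $O$, and put $V=\fm/\fm^2$.  This is a $\kappa'$-vector space on which $\sigma$ acts by a semilinear bijection.  It has finite dimension: if $\fq$ has $r$ generators, then any $r+1$ elements of $V$ become linearly dependent after applying a large power of $\sigma$.

Let $O_0$ and $V_0$ be the corresponding objects for $A_0$, and let $\fn$ be the kernel of $B\to R_0$.  Since direct limits are exact and $\sigma$ fixes $B$, we have $O_0=O/\fn O$.  Therefore $V\to V_0$ is surjective, and its kernel is spanned by vectors fixed by $\sigma$.

\smallskip\noindent
{\em Step 2: the choice of $M$.}  Take a basis $e_1,\dots,e_d$ of $V_0$, and write $\sigma e_k=\sum_iC_{ik}e_i$ with $C\in\GL_d(\kappa')$.  Let $\Theta$ be a $d\times d$ matrix of indeterminates, and extend $\sigma$ to an automorphism of the field $\Omega=\kappa'(\Theta)$ by $\sigma\Theta=C^{-1}\Theta$.  The vectors $\sum_i\Theta_{ik}e_i$ form a basis of $V_0\otimes\Omega$ fixed by $\sigma$.

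Choose $n_0$ such that the entries of $C$ lie in $\kappa_1=\sigma^{-n_0}\kappa$.  The field $\Omega_1=\kappa_1(\Theta)$ is finitely generated, and $\sigma\Omega_1\subseteq\Omega_1$.  Each element of $\Omega$ is carried into $\Omega_1$ by all large powers of $\sigma$, so the periodic elements of $\Omega$ form a subfield of $\Omega_1$.  A subfield of a finitely generated field is finitely generated.  Hence there is an $M\geq1$ such that $\sigma^M$ fixes every periodic element of $\Omega$.  This $M$ does not depend on the lift.

\smallskip\noindent
{\em Step 3: periodic subspaces.}  Let $\rho$ be a positive power of $\sigma^M$.  Consider finite-dimensional $\kappa'$-spaces $W$ on which $\rho$ acts by a semilinear bijection.  Call $W$ unipotent if $W\otimes\Omega$ has a basis $w_1,\dots,w_r$ with $\rho w_i-w_i\in W_{i-1}$ for each $i$, where $W_i$ is the $\Omega$-span of $w_1,\dots,w_i$.  Equivalently, every composition factor of $W\otimes\Omega$ is isomorphic to $\Omega$ with its own action of $\rho$.  Unipotence passes to stable subspaces, quotients, extensions, and tensor products, and hence to exterior powers.  By Steps 1 and 2, $V$ is unipotent.

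We claim that if $W$ is unipotent, if $n\geq1$ is invertible in $\kappa'$, and if $U\subseteq W$ is a subspace with $\rho^nU=U$, then $\rho U=U$.  Passing to an exterior power, we may assume that $U$ is a line.  Choose a generator $u$ of $U\otimes\Omega$ with $u\in w_k+W_{k-1}$ for some $k$.  Then $\rho^nu$ is a generator of the same shape, so $\rho^nu=u$.

Now if $v\in W_i$ is any vector fixed by $\rho^n$, then its $w_i$-coordinate is a periodic element of $\Omega$, and so is fixed by $\rho$.  Thus $(\rho-1)v$ lies in $W_{i-1}$, and it is again fixed by $\rho^n$.  Iterating, we get $(\rho-1)^ku=0$.  The map $\rho$ is linear over the prime field, and over that field the polynomials $(t-1)^k$ and $t^n-1$ have greatest common divisor $t-1$.  Hence $\rho u=u$, which proves the claim.

\smallskip\noindent
{\em Step 4: periodic ideals.}  Let $q$ be a period of $J$, and define
\begin{equation*}
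J'=\{h\in O\mid\sigma^{qi}h\in j(JA_\fq)\text{ for all large }i\}.
\end{equation*}
This is an ideal with $\sigma^qJ'=J'$.  It contains a power of $\fm$, because $J$ contains a power of $\fq$.  Its preimage in $A$ is $J$.  Indeed, if $h\in A$ maps into $J'$, then $\sigma^{qi}h\in JA_\fq$ for some $i$; so $\sigma^{qi}h\in J$ because $J$ is $\fq$-primary, and $h\in J$ because $q$ is a period.

Write $q=p^en$ with $n$ invertible in $\kappa'$, and put $\rho=\sigma^{Mp^e}$, so that $\rho^nJ'=J'$.  The ideal $J''=\bigcap_{i=0}^{n-1}\rho^iJ'$ is the largest $\rho$-stable ideal inside $J'$, and it too contains a power of $\fm$.  Let $W$ be the annihilator of $\fm$ in $O/J''$.  Intersecting $W$ with the images of the powers of $\fm$ gives a finite filtration whose graded pieces are subquotients of the spaces $V^{\otimes i}$.  So $W$ is unipotent.

Suppose that $J'\neq J''$.  Since $\fm$ is nilpotent modulo $J''$, the subspace $U=W\cap(J'/J'')$ is nonzero.  We have $\rho^nU=U$, so $\rho U=U$ by Step 3.  The preimage of $U$ in $O$ is then a $\rho$-stable ideal inside $J'$ which is larger than $J''$, a contradiction.  Hence $\rho J'=J'$, and taking preimages in $A$ gives $\rho^{-1}J=J$.
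\end{proof}

\noindent
{\em Remark.}  The generic matrix in Step 2 is the usual starting point of Picard-Vessiot theory for difference equations \cite{vdPS}.  The shape $Mp^e$ recalls the description by Morton-Silverman \cite{MortonSilverman} of the periods of periodic points under good reduction.

\section{The Distribution of Orbits}\label{OrbitSect}

\subsection{}  For $M\geq1$ define $\Gamma_M=\varprojlim_e\ZZ/Mp^e\ZZ$.  Its quotients by closed subgroups are groups of the kind listed in Theorem~\ref{MainThm}~(i).  Every nonempty open subset of $\Gamma_M$ contains the image of a progression, which gives the following principle:
\begin{itemize}
\item[($*$)] if $F\in\Ccal(\Gamma_M)$ and $|F(n)|\leq\epsilon$ for all $n\in\NN$ outside a null set, then $|F|\leq\epsilon$ on $\Gamma_M$.
\end{itemize}

Let $T$ be a continuous self-map of a compact Hausdorff space $\Xcal$.  By a shadow of $x\in\Xcal$ we mean a continuous map $\iota:\Gamma_M\to\Xcal$, for some $M$, such that all of the sets $(\ref{BadSet})$ are null.  For a given $\iota$, the functions $\varphi$ for which $(\ref{BadSet})$ is null for every $\epsilon>0$ form a closed subalgebra of $\Ccal(\Xcal)$ containing the constants.  So it is enough to check this condition on a family of functions which separates points.

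\begin{lem}\label{ShadowLem}
If $\iota$ is a shadow of $x$, then its image lies in the closure of the orbit of $x$, and the conclusions of Theorem~\ref{MainThm} hold for $x$.
\end{lem}
\begin{proof}
If $\varphi$ vanishes on the orbit, then $\varphi\circ\iota=0$ by ($*$), and the first assertion follows.  For any $\varphi$, both $\varphi(T\iota(n))$ and $\varphi(\iota(n+1))$ are within $\epsilon$ of $\varphi(T^{n+1}x)$ outside a null set.  So $T\iota(s)=\iota(s+1)$ for all $s$, again by ($*$).

If $\iota(s)=\iota(s')$, it follows that $\iota(s+u)=\iota(s'+u)$ for all $u\in\NN$, and by density for all $u\in\Gamma_M$.  Thus the fibers of $\iota$ are the cosets of a closed subgroup, and $\iota$ induces an injection on the quotient $\Gamma$.  Finally, a null set does not affect the limit $(\ref{Equi})$, and $\varphi\circ\iota$ is a uniform limit of functions on finite quotients of $\Gamma$.  This gives $(\ref{Equi})$.
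\end{proof}

\subsection{}  Let $\Dbf^N_K=\Mcal(K\langle Y\rangle)$ be the closed Berkovich unit polydisc.  An analytic self-map $T$ of $\Dbf^N_K$ is given by series $T_1,\dots,T_N\in K^\circ\langle Y\rangle$.

\begin{prop}\label{PolydiscProp}
Under an analytic self-map $T$ of $\Dbf^N_K$, every point $x$ has a shadow.
\end{prop}
\begin{proof}
Let $R_0$ be the subring of $\tilde{K}$ generated by the coefficients of the polynomials $\tilde{T}_i$, and let $\sigma$ act on $A_0=R_0[Y]$ by $\sigma Y_i=\tilde{T}_i$.  Let $\fp_0$ be the prime ideal of $A_0$ consisting of the polynomials whose lifts $h\in K^\circ[Y]$ satisfy $[h]_x<1$.  Put $\fq_0=\fp_0^*$.  Since $\fp_0\cap R_0=0$ and $\sigma$ fixes $R_0$, we have $\fq_0\cap R_0=0$.  So $A_0/\fq_0$ has characteristic exponent $p$, and Proposition~\ref{PeriodProp} provides an integer $M$.

Let $R$ be the preimage of $R_0$ in $K^\circ$.  Since $K^{\circ\circ}\subseteq R$, every polynomial in $K[Y]$ has a nonzero scalar multiple in $R[Y]$.  The functions $\zeta\mapsto[g]_\zeta$ with $g\in R[Y]$ therefore separate the points of $\Dbf^N_K$.  This device lets us use the same $R_0$, and so the same $M$, for every test function.

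Fix $g\in R[Y]$ and $0<t\leq1$, and let $\fa_t=\{c\in K\mid|c|<t\}$.  Modulo $\fa_t$ the series $T_i$ are polynomials.  Let $B$ be the subring of $R/\fa_t$ generated by their coefficients and those of $g$.  Then $B$ is Noetherian and maps onto $R_0$, and $\sigma Y_i=T_i\bmod\fa_t$ defines a lift on $A=B[Y]$.  For $h\in A$, the condition $[\hat{h}]_x<t$ does not depend on the choice of a representative $\hat{h}\in K^\circ\langle Y\rangle$, and it defines an ideal $I$ of $A$.  Because $[\cdot]_x$ is multiplicative, $I$ is primary, and its radical $\fp$ is the preimage of $\fp_0$.  Since $[g]_{T^nx}=[g\circ T^n]_x$, we have
\begin{equation}\label{ReturnSet}
\{n\mid[g]_{T^nx}<t\}=\{n\mid\sigma^ng\in I\}.
\end{equation}
By the uniqueness in Proposition~\ref{StarProp}, $\fp^*$ is the preimage of $\fq_0$, and by the same proposition $I^*$ is $\fp^*$-primary.  Proposition~\ref{PeriodProp} now shows that $(\ref{ReturnSet})$ differs by a null set from a set of period $Mp^e$, for some $e$.

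Let $\Bcal$ be the set of bounded sequences $u:\NN\to\RR$ for which there is a function $\hat{u}\in\Ccal(\Gamma_M)$ such that $\{n\mid|u(n)-\hat{u}(n)|>\epsilon\}$ is null for each $\epsilon>0$.  By ($*$), $\hat{u}$ is unique and $\sup|\hat{u}|\leq\sup|u|$.  It follows that $\Bcal$ is a closed subalgebra of $\ell^\infty(\NN)$, and that $u\mapsto\hat{u}$ is a homomorphism.  We have just shown that the characteristic function of $(\ref{ReturnSet})$ belongs to $\Bcal$.  The sequence $n\mapsto[g]_{T^nx}$ is uniformly within $1/Q$ of
\begin{equation*}
n\mapsto\frac{1}{Q}\,|\{1\leq i\leq Q\mid[g]_{T^nx}\geq i/Q\}|,
\end{equation*}
so it belongs to $\Bcal$ as well.

By the Stone-Weierstrass theorem, the sequence $u_\varphi(n)=\varphi(T^nx)$ belongs to $\Bcal$ for every $\varphi\in\Ccal(\Dbf^N_K)$.  The unital homomorphism $\varphi\mapsto\hat{u}_\varphi$ from $\Ccal(\Dbf^N_K)$ to $\Ccal(\Gamma_M)$ is composition with a continuous map $\iota:\Gamma_M\to\Dbf^N_K$, and this map is a shadow of $x$.
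\end{proof}

\subsection{}  We pass from the polydisc to the general case.

\begin{proof}[Proof of Theorem~\ref{MainThm}]
By Lemma~\ref{ShadowLem} we need only show that every point has a shadow.  This property passes to closed invariant subsets, by the same lemma and the Tietze extension theorem.  It also passes to images under continuous equivariant surjections.  For a complete extension $L$ of $K$, the base change map $\Xcal_L\to\Xcal$ is such a surjection (\cite{Berkovich} $\S$~1.3), and $L$ has the same residue characteristic as $K$.  So we are free to enlarge $K$.

In case (A) we may thus assume that $K$ is algebraically closed and that $|K^\times|=\RR_{>0}$.  Then $\Xcal=\Mcal(A)$ for a strictly affinoid algebra $A$, which we may take to be reduced.  A reduced strictly affinoid algebra over an algebraically closed field is distinguished, so there is an epimorphism $K\langle Y\rangle\to A$ which maps $K^\circ\langle Y\rangle$ onto the ring of power-bounded elements (\cite{BGR} $\S$~6.4.3).  The pullbacks by $T$ of the images of the $Y_i$ are power-bounded, so they lift to $K^\circ\langle Y\rangle$.  This exhibits $\Xcal$ as a closed invariant subset for a self-map of a polydisc, and Proposition~\ref{PolydiscProp} applies.

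In case (B) we may assume that $T$ comes from an endomorphism of a closed subscheme $\Vcal\subseteq\PP^N_{K^\circ}$.  We use Jouanolou's device \cite{Jouanolou}.  Regard $\PP^N$ as the space of lines, and let $\Wcal$ be the $K^\circ$-scheme of idempotent $(N+1)\times(N+1)$ matrices of rank one whose image is a point of $\Vcal$.  It is a closed subscheme of the affine space of matrices, and taking the image defines a morphism $\pi:\Wcal\to\Vcal$.

The morphism $T\circ\pi$ corresponds to a line subbundle of $\Ocal_\Wcal^{N+1}$.  Since $\Wcal$ is affine, this subbundle is a direct summand, and hence is the image of an idempotent matrix.  That matrix is a morphism $T':\Wcal\to\Wcal$ with $\pi\circ T'=T\circ\pi$.  Lifting its entries to polynomials over $K^\circ$, we extend $T'$ to a self-map of the unit polydisc of dimension $(N+1)^2$.  The equations of $\Wcal$ cut out a closed invariant subset of this polydisc, which $\pi$ maps continuously and equivariantly to $\Xcal$.

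This map is surjective.  A point of $\Xcal$ has, over its completed residue field, an integral coordinate vector $v$ with some $v_i=1$.  The matrix whose $i$-th column is $v$ and whose other columns are zero is an integral point of $\Wcal$ above it.  So Proposition~\ref{PolydiscProp} applies once more.
\end{proof}

Since $\Xcal$ need not be metrizable, we cannot deduce Corollary~\ref{ErgodicCor} by simply choosing a generic point for a given ergodic measure.

\begin{proof}[Proof of Corollary~\ref{ErgodicCor}]
Translation by $1$ on $\Gamma$ is minimal and ergodic, so each $\mu_x$ is ergodic with minimal support.  A minimal set containing $x$ contains $\iota(\Gamma)$ by Lemma~\ref{ShadowLem}, and therefore equals it.

Let $\mu$ be an ergodic measure with support $F$; thus $T(F)\subseteq F$.  Fix $\varphi\in\Ccal(\Xcal)$ and $\epsilon>0$.  For $q,j\geq1$ consider the open set
\begin{equation*}
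U_{q,j}=\{z\in\Xcal\mid|\varphi(T^{qj}z)-\varphi(z)|>\epsilon\}.
\end{equation*}
Let $E_q$ be the invariant Borel set of points whose orbit visits each $U_{q,j}$, for $j\geq1$, with asymptotic frequency zero.  By Theorem~\ref{MainThm} and the uniform continuity of $\varphi\circ\iota$, every point lies in some $E_q$.  So $\mu(E_q)=1$ for some $q$.  Invariance and dominated convergence give $\mu(U_{q,j})=0$, whence $F\cap U_{q,j}=\emptyset$ for all $j$.

It follows that on $F$ the function $x\mapsto\int\varphi\,d\mu_x$ is within $\epsilon$ of $q^{-1}\sum_{i=0}^{q-1}\varphi\circ T^i$.  As $\epsilon$ is arbitrary, it is continuous on $F$.  By Birkhoff's theorem it equals $\int\varphi\,d\mu$ almost everywhere, and hence everywhere on $F$.  Thus $\mu=\mu_x$ for every $x\in F$.
\end{proof}

\noindent
{\em Remark.}  Without a reduction hypothesis, the limit $(\ref{Equi})$ need not exist.  Let $T(z)=z(z-1)/c$ on $\Pbf^1_K$, where $0<|c|<1$.  Each of the discs $|z|\leq|c|$ and $|z-1|\leq|c|$ in $K$ is mapped bijectively onto $K^\circ$, with distances multiplied by $1/|c|$.  So every sequence of these two discs is the itinerary of a point of $K$.  For an itinerary made of rapidly growing constant blocks, the averages of $\min\{1,|z|\}$ diverge.

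\section{A Weyl Theorem for Every Point of the Torus}\label{TorusSect}

\subsection{}  In the coordinates $Y_i=X_i/X_0$, the unit torus $\TT^N_K$ consists of the points of $K^N$ with $|a_1|=\dots=|a_N|=1$.  It lies in the compact set $\Tbf^N_K\subset\Pbf^N_K$ defined by $[Y_1]=\dots=[Y_N]=1$, whose points are determined by their values on Laurent polynomials.  The powers of $a\in\TT^N_K$ form the orbit of $1$ under multiplication by $a$, and we now compute a shadow of this orbit.

The vectors $v\in\ZZ^N$ for which $\tilde{a}^v$ is a root of unity form a direct summand of $\ZZ^N$.  After a monomial change of coordinates in $\GL_N(\ZZ)$, which fixes $\gamma$, we may therefore write
\begin{equation*}
a=(b,c)\in\TT^d_K\times\TT^{N-d}_K,
\end{equation*}
where $\tilde{b}$ is non-degenerate and $\tilde{c}$ has finite order $m$.  The integer $m$ is invertible in $\tilde{K}$, so Hensel's lemma gives $c=\omega u$ with $\omega$ of order $m$ and $\tilde{u}=1$.  Write $Y=(Y',Y'')$ accordingly, and expand a Laurent polynomial as $g=\sum_{v\in\ZZ^d}g_v(Y'')Y'^v$.

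If $\ch(\tilde{K})=0$, the series $u_i^S=\sum_k\binom{S}{k}(u_i-1)^k$ is a unit of $K^\circ\langle S\rangle$.  Denoting the Gauss norm on $K\langle S\rangle$ by $\|\cdot\|$, define $\iota:\ZZ/m\ZZ\to\Tbf^N_K$ by
\begin{equation*}
[g]_{\iota(j)}=\max_v\|g_v(\omega^ju^S)\|.
\end{equation*}
If $\ch(\tilde{K})=p>0$, the map $n\mapsto u^n$ extends continuously to $\ZZ_p$, and we define $\iota:\ZZ/m\ZZ\times\ZZ_p\to\Tbf^N_K$ by
\begin{equation*}
[g]_{\iota(j,s)}=\max_v|g_v(\omega^ju^s)|.
\end{equation*}
These seminorms are multiplicative by Gauss's lemma, and $\iota$ is continuous.

\begin{thm}\label{TorusThm}
For every $K$ and every $a\in\TT^N_K$, the multisets $\{a,a^2,\dots,a^\ell\}$ are equidistributed with respect to the image under $\iota$ of Haar measure.  This measure is $\delta_\gamma$ if and only if $\tilde{a}$ is non-degenerate.  If $\ch(\tilde{K})=0$, then for each Laurent polynomial $g$ we have $|g(a^n)|=[g]_{\iota(n)}$ for all but finitely many $n\in\NN$.
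\end{thm}
\begin{proof}
We show that $\iota$ is a shadow.  Suppose first that $\ch(\tilde{K})=0$.  Fix $j$ and put $G_v(S)=g_v(\omega^ju^S)$, so that $g(a^n)=\sum_vG_v(n)b^{nv}$ for $n\equiv j\pmod m$.  If all $G_v$ vanish there is nothing to prove.  Otherwise, scale $g$ so that $\max_v\|G_v\|=1$.  Then $g(a^n)$ reduces to $\sum_v\tilde{G}_v(n)(\tilde{b}^v)^n$, where the polynomials $\tilde{G}_v$ are not all zero and no ratio of two of the $\tilde{b}^v$ is a root of unity.  By the Skolem-Mahler-Lech theorem \cite{Lech}, such a sum over a field of characteristic zero vanishes for only finitely many $n$.  So $|g(a^n)|=1$ for all large $n\equiv j\pmod m$.

Now suppose that $\ch(\tilde{K})=p>0$.  Given $\epsilon>0$, choose $e$ such that each $g_v(c^n)$ varies by at most $\epsilon$ on each residue class modulo $mp^e$.  Fix such a class and an element $n_0$ of it, and put $\beta_v=g_v(c^{n_0})$.  On this class $g(a^n)$ is within $\epsilon$ of $\sum_v\beta_vb^{nv}$, and $[g]_{\iota(n)}$ is within $\epsilon$ of $\max_v|\beta_v|$.  So it is enough to show that $|\sum_v\beta_vb^{nv}|=\max_v|\beta_v|$ outside a null set, and for this we may assume that $\max_v|\beta_v|=1$.

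The sum $\sum_v\tilde{\beta}_v\tilde{b}^{nv}$ cannot vanish along a progression, by Vandermonde's determinant.  Its zero set is therefore null, by Lemma~\ref{BGTLem} applied to the Laurent polynomial ring over $\tilde{K}$, the endomorphism $Y'\mapsto\tilde{b}Y'$, and the ideal of the point $1$.

In both cases Lemma~\ref{ShadowLem} gives the equidistribution.  If $\tilde{a}$ is non-degenerate, then $d=N$ and $\iota$ is constant with value $\gamma$.  If $d<N$, then $[Y_N^m-1]$ is less than $1$ on the image of $\iota$, whereas it equals $1$ at $\gamma$.
\end{proof}

\noindent
{\em Remark.}  Take $K=\CC_p$ and $N=1$.  A root of unity of order $m$ gives $\Gamma=\ZZ/m\ZZ$.  A point $a=\omega u$ as above, with $u$ not a root of unity, gives $\Gamma=\ZZ/m\ZZ\times\ZZ_p$.  In residue characteristic zero, roots of unity give all finite cyclic groups.  So the list in Theorem~\ref{MainThm}~(i) cannot be shortened.

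\subsection{}  It remains to ask whether the null sets $(\ref{BadSet})$ are in fact finite.  In positive residue characteristic they need not be, by an example going back to Lech \cite{Lech}.  Let $K=\FF_p(\theta)((t))$, $a=(\theta,1-\theta)$, and $g=Y_1+Y_2-1$.  Then $\iota$ is constant with value $\gamma$ and $[g]_\gamma=1$, but $g(a^{p^e})=0$ for every $e$.  Derksen \cite{Derksen} has described the zero sets of such linear recurrences.

In residue characteristic zero, finiteness means that every orbit converges to a periodic cycle.  Theorem~\ref{TorusThm} proves this for the powers of a point of the torus.  In general we have the following equivalence, which gives one form of the link between ergodic theory and Mordell-Lang problems that is suggested at the end of \cite{Petsche}.

\begin{prop}\label{DMLProp}
The following statements are equivalent.
\begin{itemize}
\item[(a)] For every $k\geq1$, every polynomial map $F:\CC^k\to\CC^k$, every $b\in\CC^k$, and every polynomial $g$, the set $\{n\mid g(F^nb)=0\}$ is eventually periodic.
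\item[(b)] Whenever $\ch(\tilde{K})=0$, all of the sets $(\ref{BadSet})$ in Theorem~\ref{MainThm} are finite.
\end{itemize}
\end{prop}
\begin{proof}
Assume (b), and let $F$ act on the unit polydisc over $K=\CC((t))$.  The sequence $|g(F^nb)|$ takes only the values $0$ and $1$, and it converges along each residue class modulo some $m$.  This gives (a).

Assume (a), and return to the proof of Proposition~\ref{PolydiscProp}.  The localization $E=(A/I)_\fp$ is an Artinian local ring, and it contains $A/I$ because $I$ is $\fp$-primary.  Its residue field $\kappa$ is finitely generated of characteristic zero.  By Cohen's structure theorem, $E$ is a finite-dimensional $\kappa$-algebra.  Let $b\in E^N$ be the image of $Y$, and regard $T$ as a polynomial self-map of $E^N$.  Then $\sigma^ng\in I$ if and only if $g(T^nb)=0$ in $E$.

In a $\kappa$-basis of $E$, the map $T$ becomes a polynomial self-map of an affine space over $\kappa$, and the condition $g=0$ becomes a finite system of polynomial equations.  Since $\kappa$ embeds in $\CC$, statement (a) shows that $(\ref{ReturnSet})$ is eventually periodic.  It therefore differs from a set of period $M$ by a finite set.  The rest of the proofs of Proposition~\ref{PolydiscProp} and Theorem~\ref{MainThm} now goes through with ``finite'' in place of ``null''.
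\end{proof}

Statement (a) is the dynamical Mordell-Lang conjecture of Ghioca and Tucker for affine spaces; see \cite{XieAround} for a survey of the known cases.  For automorphisms of finitely generated algebras over a field of characteristic zero, the eventual periodicity of return sets to non-reduced ideals was proved by Bell-Lagarias \cite{BellLagarias}.  None of the other results of this paper depends on the conjecture.

\end{document}
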